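\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\WW}{\mathfrak{W}}
\newcommand{\WWh}{\widehat{\mathfrak{W}}}
\newcommand{\WWp}{\mathfrak{W}_{\mathrm p}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\leqW}{\leq_{\mathrm W}}
\newcommand{\nleqW}{\not\leq_{\mathrm W}}
\newcommand{\equivW}{\equiv_{\mathrm W}}
\newcommand{\leqM}{\leq_{\mathrm M}}
\newcommand{\nleqM}{\not\leq_{\mathrm M}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\LLPO}{\mathsf{LLPO}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\pre}{\sqsubseteq}
\newcommand{\tup}[1]{\langle #1\rangle}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
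\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\title{Weihrauch Degrees, Medvedev Degrees and Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brattka and Gherardi proved that Weihrauch degrees form a lower semi-lattice,
that parallelization is a closure operator on it, and that the Medvedev lattice
embeds into the parallel degrees. We show that all of this structure is
determined by the ordering alone. We prove that the Turing degrees are an
automorphism base for the Medvedev lattice, the Weihrauch lattice, the lattice
of pointed Weihrauch degrees and the lattice of all parallelizable Weihrauch
degrees. Together with the recent theorem that the Turing degrees are rigid,
our results imply that these four lattices are rigid and biinterpretable with
third-order arithmetic without parameters. Hence a relation on one of them is
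first-order definable from the ordering exactly if it is definable in
third-order arithmetic. In the Weihrauch lattice this applies to products,
parallelization, the omniscience principles, Weak K\H{o}nig's Lemma and weak
computability, and it answers a question of Pauly. We also give a direct
order-theoretic description of the embedded Medvedev lattice within the pointed
degrees.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to determine how much information about a problem is contained in
its position in the Weihrauch ordering. Brattka and Gherardi \cite{BG11}
developed this ordering as a tool for comparing mathematical theorems. Their
structural results say that the pointed degrees, i.e.\ the degrees of problems
with a computable instance, form a lower semi-lattice, that the parallelizable
ones among them form a lattice, and that the constant problems $c_A$ form a copy
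of the Medvedev lattice \cite[Theorems~3.14, 4.10 and 5.1]{BG11}. Within this
structure they located the omniscience principles $\LPO$ and $\LLPO$ and Weak
K\H{o}nig's Lemma $\WKL$. All these operations and degrees are specified in
terms of instances and solutions. It is conceivable that an automorphism of the
ordering moves $\WKL$, fails to commute with parallelization, or carries the
constant problems to a different copy of the Medvedev lattice.

We show that nothing of this kind can happen. We consider
\begin{itemize}
\item the Medvedev lattice $\MM$,
\item the lattice $\WW$ of all Weihrauch degrees,
\item the lattice $\WWh$ of all parallelizable Weihrauch degrees,
\item the lattice $\WWp$ of pointed Weihrauch degrees.
\end{itemize}
The last one is the semi-lattice of \cite{BG11} without its artificial top
element. Our main result, Theorem~\ref{thm:main}, says that each of these four
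orderings has no automorphism except the identity and is biinterpretable with
third-order arithmetic without parameters. The second statement identifies all
definable relations: they are the degree invariant relations that can be defined
in third-order arithmetic.

Several steps in this direction are known. Pauly \cite{Pau10} showed that $\WW$
is a distributive lattice, and Higuchi and Pauly \cite{HP13} studied a second,
order reversing embedding of $\MM$ into it. Dyment \cite{Dym76} defined the
Turing degrees in $\MM$. Lewis, Nies and Sorbi \cite{LNS09} and Shafer
\cite{Sha11} proved that the first-order theory of $\MM$ is recursively
isomorphic to that of third-order arithmetic. The closest result to ours is due
to Lempp, Miller, Pauly, Soskova and Valenti \cite{LMPSV}. They defined the
degree of the identity in $\WW$ and deduced that the theory of $\WW$ has the same
complexity. These results interpret arithmetic in the degrees, but they do not
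match an arbitrary degree with a code of one of its members, and we know of no
earlier result that restricts the automorphisms of these lattices to countably
many. Pauly \cite{Pau20} asked which operations on $\WW$ can be defined from the
others, and in particular whether parallelization can be defined from the
remaining structure. We obtain that the ordering suffices.

We use two deep facts about the Turing degrees. One is their rigidity, proved in
a recent preprint of OpenAI \cite{OAI26}. The other is the theorem of Slaman and
Woodin \cite{SW05} that rigidity implies biinterpretability with second-order
arithmetic. Neither is used before Theorem~\ref{thm:main}. What we have to supply
is the passage from Turing degrees, which record no uniformity, to Medvedev and
Weihrauch degrees, which do.

Section~\ref{sec:prelim} fixes the notation and collects two elementary lemmas.
In Section~\ref{sec:medvedev} we recover a Medvedev degree from its relations to
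Turing degrees. Fixing a reduction by Baire category and then removing a generic
oracle is a familiar method in the study of automorphisms
\cite{SW05,OAI26,KH26}. Our contribution is to apply it to a generic
re-indexing of a sequence, so that a single non-uniform reduction yields a
reduction that is uniform along the sequence.

For Weihrauch degrees there is a further obstacle. An auxiliary oracle can
influence both the choice of an instance and the processing of a solution, and
only the second use can be removed afterwards. In Section~\ref{sec:oracles} we
show that the ordering distinguishes these two uses, and in
Section~\ref{sec:weihrauch} we exploit this to recover all degrees in $\WW$ and
$\WWh$. In Section~\ref{sec:pointed} we characterize the constant problems
within $\WWp$, which reduces the pointed case to that of $\WW$.
Section~\ref{sec:rigidity} contains the main theorem. In the Conclusions we
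describe a case that remains open.

\section{Degree structures and discrete problems}
\label{sec:prelim}

We work in ZFC and write $\NN=\IN^\IN$. By $\tup{\,}$ we denote the standard
finite and infinite tupling functions, by $np$ the sequence that consists of the
number $n$ followed by $p$, and by $\pre$ the prefix relation. Numbers are
identified with constant sequences where necessary. We fix a standard numbering
$(\Phi_e)$ of the partial computable functions on $\NN$, where several arguments
are combined by tupling.

For $A,B\subseteq\NN$ we have $A\leqM B$ if some computable function maps $B$
into $A$. The join in $\MM$ is given by $A\vee B=\{\tup{a,b}:a\in A,\,b\in B\}$.
A \emph{problem} is a partial multi-valued function $f$ on $\NN$. We have
$f\leqW g$ if there are computable $K$ and $H$ such that
\[
K(x)\in\dom(g)\quad\text{and}\quad H(x,y)\in f(x)
\]
for all $x\in\dom(f)$ and $y\in g(K(x))$. Problems on represented spaces yield
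no further degrees \cite{HP13}. The join $f_0\sqcup f_1$ maps $ix$ to $f_i(x)$.
The meet $f_0\sqcap f_1$, denoted by $\oplus$ in \cite{BG11}, maps
$\tup{x_0,x_1}$ to $0f_0(x_0)\cup1f_1(x_1)$. The parallelization $\widehat f$
solves a sequence of instances of $f$, and $f$ is \emph{parallelizable} if
$f\equivW\widehat f$. We do not distinguish between a problem and its degree
when no confusion can arise.

For $C\subseteq\NN$ and non-empty $B\subseteq\NN$ let $[C,B]$ be the problem
with domain $C$ and constant value $B$. We put
\[
c_B:=[\NN,B],\qquad d_C:=[C,\NN],\qquad c_x:=c_{\{x\}},\qquad d_x:=d_{\{x\}}.
\]
The map $B\mapsto c_B$ is the order embedding of \cite[Theorem~5.1]{BG11}. We use
the following forms of two products. The problem $f\times d_A$ maps $\tup{x,a}$
to $f(x)$ for $x\in\dom(f)$ and $a\in A$, and $f\times c_A$ maps $x$ to
$f(x)\vee A$. Thus $[C,B]\equivW c_B\times d_C$.

Most of our work takes place in an expanded structure.

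\begin{definition}[Expansion by reals]
Let $\LL$ be one of $\MM,\WW,\WWh,\WWp$. The structure $\LL^+$ consists of the
ordering $\LL$, the standard model of second-order arithmetic (with $\NN$ as its
second-order sort), and the map that sends $x\in\NN$ to the degree of $\{x\}$ if
$\LL=\MM$ and to the degree of $c_x$ otherwise. A family $(P_r)$ of sets or
problems indexed by reals is \emph{definable} in $\LL^+$ if the map
$r\mapsto\deg(P_r)$ is first-order definable in $\LL^+$ without parameters.
\end{definition}

\begin{definition}[Discrete sets and problems]
A set is \emph{discrete} if it has the form $S(d):=\{nd_n:n\in\IN\}$ for some
$d\in\NN^\IN$. A problem is \emph{discrete} if its domain is discrete, and
\emph{doubly discrete} if its values are discrete too. A \emph{test problem} is
a discrete problem each of whose values omits at most one point of $\NN$.
\end{definition}

Non-empty countable sets, doubly discrete problems and test problems can be
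coded by reals in the obvious way. Reducibility between such objects is
expressible in second-order arithmetic in terms of the codes.

The next lemma is a standard diagonalization; compare \cite{HP13,LMPSV}.

\begin{lemma}[Discrete witnesses]\label{lem:witness}\
\begin{enumerate}
\item If $A\nleqM B$, then there is a discrete $D$ with $B\leqM D$ and
$A\nleqM D$.
\item If $f\nleqW g$, then there is a test problem $h\nleqW g$ with domain
$\{nx_n:n\in\IN\}$ such that $x_n\in\dom(f)$ and $f(x_n)\subseteq h(nx_n)$ for
all $n$. In particular $h\leqW f$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For each $n$ choose $d_n\in B$ such that $\Phi_n(nd_n)$ is undefined or not
in $A$, and take $D=S(d)$.

(2) Let $(K,H)$ be a pair of computable functions and $\ell\in\IN$. The pair
$x\mapsto K(\ell x)$, $(x,y)\mapsto H(\ell x,y)$ fails to reduce $f$ to $g$ at
some $x\in\dom(f)$. If it fails by producing an output $w\notin f(x)$, put
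$W=\{w\}$, and otherwise put $W=\emptyset$. Then $(K,H)$ does not reduce to $g$
any problem that maps $\ell x$ to $\NN\setminus W$. We apply this to the $n$-th
pair with $\ell=n$, for each $n$.
\end{proof}

Discrete sets are useful because an oracle that ranges over a dense set does not
help to produce their elements. Fix a machine for a computable function $\Phi$
and a point $x$. We call a word $\tau$ \emph{decisive} if the machine writes the
first symbol of $\Phi(x,a)$ while reading only $\tau$ from $a$. The decisive
words can be enumerated from $x$.

\begin{lemma}[Dense oracles]\label{lem:dense}
Let $D$ be discrete, let $A$ be a dense subset of $\sigma\NN$, and suppose
$\Phi(x,a)\in D$ for all $a\in A$. Then each $a\in A$ has a decisive prefix that
extends $\sigma$. For every decisive $\tau\sqsupseteq\sigma$ the function
$\Phi(x,\cdot)$ is constant on $A\cap\tau\NN$, and its value can be computed from
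$x$ and $\tau$ by an algorithm that depends only on $\Phi$. In particular, an
element of $D$ can be computed uniformly from $x$ and $\sigma$.
\end{lemma}
\begin{proof}
The first claim is clear. Elements of $D$ with the same first symbol are equal,
so $\Phi(x,\cdot)$ has a constant value $q$ on $A\cap\tau\NN$. By density, every
finite output produced on an extension of $\tau$ is a prefix of $q$, and
arbitrarily long outputs occur. We search for them.
\end{proof}

\section{Recovering Medvedev degrees from Turing degrees}
\label{sec:medvedev}

In this section we define the degree of $S(d)$ from $d$ in $\MM^+$. We write
$p+q$ for the bitwise exclusive or of $p,q\in\NN$, taken entry by entry, so that
$(p+q)+q=p$. For $d,v\in\NN^\IN$ and $h\in\NN$ we put
\[
z_d(v,h):=\tup{h,\tup{v_0+d_{h(0)},\,v_1+d_{h(1)},\,\dots}}.
\]
With this oracle the key $v_j$ unlocks the point $d_{h(j)}$.

\begin{definition}[Covering]
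We say that $d\in\NN^\IN$ \emph{covers} $X\subseteq\NN$ if for every
$v\in\NN^\IN$ there is a set $Y\subseteq\NN$ such that
\[
(\forall j\in\IN)\;Y\leqM\{v_j\}\qquad\text{and}\qquad
(\forall h\in\NN)\;X\leqM Y\vee\{z_d(v,h)\}.
\]
\end{definition}

This is a first-order property of $d$ and the degree of $X$ in $\MM^+$. If $d$
covers $X$, then it covers every set reducible to $X$. No uniformity in $v$, $j$
or $h$ is required. Nevertheless a uniform reduction can be extracted.

\begin{proposition}[Covering]\label{prop:cover}
Let $d\in\NN^\IN$.
\begin{enumerate}
\item If $X\leqM S(d)$, then $d$ covers $X$.
\item If $d$ covers a discrete set $C$, then $C\leqM S(d)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We take $Y=S(v)$. From $jv_j$ and $z_d(v,h)$ we can compute $h(j)d_{h(j)}$.

(2) For each $v$ we fix a set $Y_v$ as in the definition. By the Baire Category
Theorem there are an index $e_v$ and a word $\sigma_v$ such that
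\[
H_v:=\{h\in\NN:(\forall y\in Y_v)\;\Phi_{e_v}(y,z_d(v,h))\in C\}
\]
is dense in $\sigma_v\NN$. We then choose $i_v$ with
$\Phi_{i_v}(v_{|\sigma_v|})\in Y_v$. By the Baire Category Theorem in $\NN^\IN$
there is a triple $(e,\sigma,i)$ such that
$V:=\{v:(e_v,\sigma_v,i_v)=(e,\sigma,i)\}$ is dense in a basic open set
\[
U=\{v:\rho_j\pre v_j\text{ for all }j\leq k\}.
\]
Let $m:=|\sigma|$. We can assume $k\geq m$. We have
\begin{equation}\label{eq:good}
\Phi_e(\Phi_i(v_m),z_d(v,h))\in C\qquad\text{for all }v\in V,\ h\in H_v.
\end{equation}
The point is that $\sigma$ does not constrain $h(m)$.

Suppose we are given $nd_n\in S(d)$. Let $\sigma_n:=\sigma n0^{k-m}$, a word of
length $k+1$, and let
\[
O_n:=\{(h,p)\in\NN\times\NN^\IN:\sigma_n\pre h\text{ and }
\rho_j\pre p_j+d_{\sigma_n(j)}\text{ for all }j\leq k\}.
\]
This is a non-empty basic open set. We can compute it from $nd_n$, because apart
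from $d_n$ its definition involves only finitely many fixed prefixes of
$d_{\sigma(0)},\dots,d_{\sigma(m-1)}$ and $d_0$. The function
\[
\Gamma_n(h,p):=\Phi_e\bigl(\Phi_i(p_m+d_n),\tup{h,\tup{p_0,p_1,\dots}}\bigr)
\]
is also computable uniformly from $nd_n$.

We claim that $\Gamma_n(h,p)\in C$ for a dense set of $(h,p)\in O_n$. Every
non-empty open subset of $O_n$ contains a set of the form
\[
O=\{(h,p):\eta\pre h\text{ and }\pi_j\pre p_j\text{ for all }j<|\eta|\}
\]
with $\sigma_n\pre\eta$. The sequences $v$ with $\pi_j\pre v_j+d_{\eta(j)}$ for
all $j<|\eta|$ form a non-empty open subset of $U$. We choose $v\in V$ in this
subset, then $h\in H_v$ with $\eta\pre h$, and we put $p_j:=v_j+d_{h(j)}$ for all
$j$. Then $(h,p)\in O$. Since $h(m)=n$, we have $p_m+d_n=v_m$, and
$\Gamma_n(h,p)\in C$ follows from \eqref{eq:good}. This proves the claim.

We identify $\NN\times\NN^\IN$ with $\NN$ by tupling and apply
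Lemma~\ref{lem:dense} to a cylinder inside $O_n$. It yields an element of $C$,
uniformly in $nd_n$.
\end{proof}

\begin{theorem}[Definability of countable sets]\label{thm:medvedev}
The family of discrete sets and the family of non-empty countable sets are
definable in $\MM^+$.
\end{theorem}
\begin{proof}
Let $C$ be discrete. We claim that for every $X\subseteq\NN$
\[
C\leqM X\iff(\forall d)\,(d\text{ covers }X\Longrightarrow C\leqM S(d)).
\]
If $C\leqM X$ and $d$ covers $X$, then $d$ covers $C$, and
Proposition~\ref{prop:cover}(2) applies. If $C\nleqM X$, then
Lemma~\ref{lem:witness}(1) gives $d$ with $X\leqM S(d)$ and $C\nleqM S(d)$, and
$d$ covers $X$ by Proposition~\ref{prop:cover}(1). The right-hand side is a
formula of $\MM^+$ in a code of $C$ and the degree of $X$. The degree of $C$ is
the least one that satisfies it.

By Lemma~\ref{lem:witness}(1), the degree of a countable set $A$ is the unique
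degree $X$ such that, for all $d$, $X$ lies below the degree of $S(d)$ exactly if
$A\leqM S(d)$. By the first part this is again a formula of $\MM^+$.
\end{proof}

\section{Oracles in the Weihrauch lattice}
\label{sec:oracles}

In this section and the next, $\LL$ is $\WW$ or $\WWh$. We write $f^\circ$ for
$f$ in the first case and for $\widehat f$ in the second. Thus
$f^\circ\in\LL$, and $f\leqW g$ is equivalent to $f^\circ\leqW g$ for
$g\in\LL$. For non-empty $A$ we have
\begin{equation}\label{eq:commute}
(f\times d_A)^\circ\equivW f^\circ\times d_A\qquad\text{and}\qquad
(f\times c_A)^\circ\equivW f^\circ\times c_A,
\end{equation}
since one element of $A$ can serve all coordinates. The problems $c_A$, $d_A$
and $[C,B]$ belong to $\LL$. A computable problem $f$ is equivalent to
$d_{\dom(f)}$, and $A\mapsto d_A$ is an order reversing isomorphism from $\MM$
onto the degrees below $\id$ \cite{HP13,LMPSV}.

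A degree $f$ is a \emph{strong minimal cover} if there is a degree $h<f$ such
that all degrees strictly below $f$ are below $h$. For $\WW$ the following result
is from \cite{LMPSV}. We give a proof that also covers $\WWh$. The choice of
labels follows \cite[Proposition~3.15]{HP13}.

\begin{proposition}[Identity]\label{prop:id}
The degree of $\id$ is the greatest strong minimal cover in $\LL$.
\end{proposition}
\begin{proof}
Every degree strictly below $\id$ is below $d_N$, where $N$ is the set of
non-computable points. So $\id$ is a strong minimal cover.

Now let $f\in\LL$ be non-computable and $f\nleqW h$. It suffices to find
$m\leqW f$ with $m\nleqW h$ and $f\nleqW\widehat m$, for then $m^\circ$ is
strictly below $f$ and not below $h$. We define labels $\ell_0<\ell_1<\cdots$,
starting from $\ell_{-1}=-1$. If for some $x\in\dom(f)$ some component of the
infinite tuple $\Phi_n(x)$ begins with a number $\ell>\ell_{n-1}$, we put
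$\ell_n=\ell+1$ for one such $\ell$. Otherwise $\ell_n=\ell_{n-1}+1$. As in the
proof of Lemma~\ref{lem:witness}(2), we choose $x_n\in\dom(f)$ and a set $W_n$
with at most one element, disjoint from $f(x_n)$, such that the assignment
$m(\ell_nx_n):=\NN\setminus W_n$ prevents the $n$-th pair from reducing $m$ to
$h$. Then $m\leqW f$ and $m\nleqW h$.

Suppose $\Phi_n$ is the input modification of a reduction $f\leqW\widehat m$.
The first case cannot have occurred at stage $n$, since $\ell$ is not a label.
So only the instances $\ell_jx_j$ with $j<n$ are used. A single computable point
outside $\bigcup_{j<n}W_j$ solves all of them. Hence $f$ is computable, a
contradiction.
\end{proof}

For non-empty $A$ we define a problem $f^A$. Its instances are the points $ex$
such that $\Phi_e(x,a)\in\dom(f)$ for all $a\in A$, and
\[
f^A(ex):=\{\tup{a,y}:a\in A,\ y\in f(\Phi_e(x,a))\}.
\]
This is a form of the compositional product $f\star c_A$ of \cite{BP18}. In a
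reduction to $f^A$ an element of $A$ is available from the start. In a reduction
to $f\times c_A$ it is available only after the instance of $f$ has been chosen.
It is immediate from the definition that
\begin{equation}\label{eq:adjoint}
g\leqW f^A\iff g\times d_A\leqW f.
\end{equation}
It follows that $f\leqW f\times c_A\leqW f^A$ and $(f^A)^A\equivW f^A$. By
\eqref{eq:commute} and \eqref{eq:adjoint}, $f\in\LL$ implies $f^A\in\LL$.

\begin{proposition}[Relativization]\label{prop:operations}
For non-empty $A$ and $f\in\LL$ the degrees $f\times d_A$, $c_A$ and $f^A$ are
uniformly definable in $\LL$ from $f$ and $d_A$. The families $d_C$, $c_B$ and
$[C,B]$ for non-empty countable $B,C$ are definable in $\LL^+$.
\end{proposition}
\begin{proof}
The greatest degree below both $g$ and $\id$ is $d_{\dom(g)}$. We have
$g\leqW f\times d_A$ exactly if $g\leqW f$ and $A\leqM\dom(g)$, i.e.\
$d_{\dom(g)}\leqW d_A$. This defines $f\times d_A$. Then $c_A$ is the greatest
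$g$ with $g\times d_A\leqW\id$, and $f^A$ is defined by \eqref{eq:adjoint}.

Since $A\mapsto c_A$ is injective on Medvedev degrees, $d_x$ can be defined from
$c_x$. So $\LL^+$ defines a copy of $\MM^+$ below $\id$, and the last statement
follows from Theorem~\ref{thm:medvedev}.
\end{proof}

Let $E_t$ be the set of points that differ from $t\in\NN$ in finitely many
places. It is countable and dense. For these sets we can also define
$f\times c_A$. We call $g$ \emph{$A$-closed} if $g^A\equivW g$.

\begin{proposition}[Late oracles]\label{prop:late}
Let $A=E_t$.
\begin{enumerate}
\item If $h$ is discrete, then $(h^\circ)^A\equivW h^\circ\times c_A$.
\item If $f\in\LL$, then $f\times c_A$ is the least degree above $f$ that is the
supremum in $\LL$ of a set of $A$-closed degrees.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We have to reduce $(h^\circ)^A$ to $h^\circ\times c_A$. Let $ex$ be an
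instance. Suppose first that $h^\circ=h$. By Lemma~\ref{lem:dense} we compute a
word $\tau$ and $p\in\dom(h)$ such that $\Phi_e(x,a)=p$ for all
$a\in A\cap\tau\NN$. Given $y\in h(p)$ and $a\in A$, we overwrite the beginning
of $a$ by $\tau$. This gives $a'\in A$, and $\tup{a',y}$ is a solution.

Suppose now that $h^\circ=\widehat h$. We enumerate all pairs $(i,\tau)$ such
that $\tau$ is decisive for the $i$-th component of $\Phi_e(x,\cdot)$. For each
of them Lemma~\ref{lem:dense} computes the instance $p_{i,\tau}$ of $h$ that is
the $i$-th component of $\Phi_e(x,a)$ for all $a\in A\cap\tau\NN$. We submit all
these instances to $\widehat h$. Given the answers and $a\in A$, we select for
each $i$ the answer to some $p_{i,\tau}$ with $\tau\pre a$. Together with $a$
these answers form a solution.

(2) For discrete $h\leqW f$ the degree $h^\circ\times c_A$ is below
$f\times c_A$, and it is $A$-closed by (1). Suppose $f\times c_A\nleqW g$. We
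apply Lemma~\ref{lem:witness}(2) and use the points $x_n$ obtained there to
define $h(nx_n):=f(x_n)$. Then $h\leqW f$ and $h\times c_A\nleqW g$. So
$f\times c_A$ is the supremum of the degrees $h^\circ\times c_A$.

Conversely, let $u\in\LL$ be above $f$ and the supremum of a set $G$ of
$A$-closed degrees. Let $u'$ be the problem whose instances are the points
$e\tup{x,p}$ such that $p\in\dom(u)$ and $\Phi_e(x,y)\in A$ for all $y\in u(p)$,
with value $u(p)$. Clearly $u'\times c_A\leqW u$. For $g\in G$ we have
$g\times c_A\leqW g^A\equivW g\leqW u$. Let $(K,H)$ reduce $g\times c_A$ to $u$
and let $\Phi_e$ compute the second component of $H$. Then
$x\mapsto e\tup{x,K(x)}$ and the first component of $H$ give $g\leqW u'$. Hence
$u\leqW(u')^\circ$, and \eqref{eq:commute} yields
\[
f\times c_A\leqW(u')^\circ\times c_A\equivW(u'\times c_A)^\circ\leqW u.\qedhere
\]
\end{proof}

\begin{definition}[Stability]
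A degree $g\in\LL$ is \emph{stable} if $g^{E_t}\leqW g\times c_{E_t}$ for all
$t\in\NN$.
\end{definition}

A degree is the supremum of some set of $A$-closed degrees exactly if it is the
supremum of all $A$-closed degrees below it. The latter is a first-order
property, so we obtain the following.

\begin{corollary}\label{cor:stable}
Stability is definable in $\LL^+$, and $h^\circ$ is stable for every discrete
problem $h$.
\end{corollary}

\section{Recovering Weihrauch degrees from Medvedev degrees}
\label{sec:weihrauch}

We now compare a doubly discrete problem with the problems $[C,B]$, which we can
already define. To force a solution of $[C,B]$ to belong to the given instance,
we attach tags to instances and solutions. The tags are chosen by a free set
argument.

\begin{proposition}[Tags]\label{prop:tags}
Let $k$ be doubly discrete and let $g$ be a problem such that
\begin{equation}\label{eq:test}
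[C,B]\leqW k\Longrightarrow[C,B]\leqW g
\quad\text{for all non-empty countable }B,C.
\end{equation}
Then $k\leqW g^{E_t}$ for some $t\in\NN$.
\end{proposition}
\begin{proof}
Let $\dom(k)=\{nx_n:n\in\IN\}$, let $\mathcal E:=\{E_t:t\in\NN\}$, and let
$(K_e,H_e)$ be the $e$-th pair of computable functions. For $T\in\mathcal E$ we
say that $e$ \emph{strays} at $(n,T)$ if there are $s\in T$ and
$q\in g(K_e(n\tup{x_n,s}))$ such that
\[
H_e(n\tup{x_n,s},q)=m\tup{y,s'}\qquad\text{with }m\neq n.
\]
In this case we fix one such output and put $F_{e,n}(T):=E_{s'}$. Otherwise we
give $F_{e,n}(T)$ a dummy value outside $\mathcal E$.

We want classes $T_n\in\mathcal E$ such that
\begin{equation}\label{eq:free}
F_{e,n}(T_n)\neq T_m\qquad\text{whenever }e\leq n\text{ and }m\neq n.
\end{equation}
A function on an uncountable set is constant or injective on an uncountable
subset. So for each $n$ there is an uncountable $P_n\subseteq\mathcal E$ on which
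each of $F_{0,n},\dots,F_{n,n}$ is constant or injective. By recursion we choose
$T_n\in P_n$ different from
\begin{itemize}
\item the values of all those $F_{e,j}|_{P_j}$ with $e\leq j\in\IN$ that are
constant,
\item the classes $F_{e,j}(T_j)$ with $e\leq j<n$,
\item every $T\in P_n$ with $F_{e,n}(T)\in\{T_0,\dots,T_{n-1}\}$ for some
$e\leq n$ such that $F_{e,n}|_{P_n}$ is injective.
\end{itemize}
Only countably many classes are excluded. The second item ensures
\eqref{eq:free} for $m>n$, and the other two ensure it for $m<n$.

Now consider the countable sets
\begin{align*}
C&:=\{n\tup{x_n,s}:n\in\IN,\ s\in T_n\},\\
B&:=\{n\tup{y,s}:n\in\IN,\ y\in k(nx_n),\ s\in T_n\}.
\end{align*}
Clearly $[C,B]\leqW k$, so some pair $(K_e,H_e)$ reduces $[C,B]$ to $g$. If $e$
strays at $(n,T_n)$, then the chosen output $m\tup{y,s'}$ lies in $B$, and hence
$F_{e,n}(T_n)=T_m$. By \eqref{eq:free} this is impossible for $n\geq e$. Thus,
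for $n\geq e$ and $s\in T_n$, every output of the reduction on $n\tup{x_n,s}$
provides an element of $k(nx_n)$.

Choose $t_n\in T_n$ and put $t:=\tup{t_0,t_1,\dots}$. The $n$-th component of any
$a\in E_t$ lies in $T_n$. So, given $nx_n$ with $n\geq e$ and $a\in E_t$, we can
solve $k(nx_n)$ with one application of $g$. For each of the finitely many $n<e$
we have $[\{nx_n\},k(nx_n)]\leqW g$ by \eqref{eq:test}. Since the instance tells
us $n$, these reductions combine to $k\times d_{E_t}\leqW g$. We conclude with
\eqref{eq:adjoint}.
\end{proof}

Stability allows us to remove the oracle.

\begin{theorem}[Definability of discrete problems]\label{thm:weihrauch}
The family of all $k^\circ$ with $k$ doubly discrete and the family of all
$h^\circ$ with $h$ a test problem are definable in $\LL^+$.
\end{theorem}
\begin{proof}
We claim that $k^\circ$ is the least stable $g\in\LL$ that satisfies
\eqref{eq:test}. By Proposition~\ref{prop:operations} and
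Corollary~\ref{cor:stable}, this is a definition in $\LL^+$, and $k^\circ$ has
both properties. If $g$ has both properties, then Proposition~\ref{prop:tags}
gives $t$ with
\[
k\leqW g^{E_t}\leqW g\times c_{E_t}.
\]
Let $(K,H)$ reduce $k$ to $g\times c_{E_t}$. For $x\in\dom(k)$ and
$y\in g(K(x))$ the point $H(x,\tup{y,a})$ lies in the discrete set $k(x)$ for all
$a$ in the dense set $E_t$. By Lemma~\ref{lem:dense} we can compute an element of
$k(x)$ from $x$ and $y$. Hence $k\leqW g$, and so $k^\circ\leqW g$.

Now let $h$ be a test problem with domain $\{nx_n:n\in\IN\}$. We claim that
$h^\circ$ is the greatest degree in $\LL$ that lies below $k^\circ$ for all
doubly discrete $k$ with $h\leqW k$. By the first part this is a definition in
$\LL^+$. Given $f\nleqW h^\circ$, we have to find such a $k$ with
$f\nleqW k^\circ$. It will have the form $k(nx_n)=\{jy_{n,j}:j\in\IN\}$ with
$y_{n,j}\in h(nx_n)$, which ensures $h\leqW k$.

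We treat the case $h^\circ=\widehat h$; in the other case one uses only the
coordinate $i=0$. For the $e$-th pair $(K,H)$ let
\[
H'(x,\tup{y_0,y_1,\dots}):=H(x,\tup{\tup{e,0}y_0,\tup{e,1}y_1,\dots}),
\]
where $\tup{e,i}\in\IN$ is the number that codes the pair. Then $(K,H')$ fails to
reduce $f$ to $\widehat h$ at some $x\in\dom(f)$. If $K(x)$ is not an instance of
$\widehat h$, it is not an instance of $\widehat k$ either. Otherwise
$K(x)=\tup{n_0x_{n_0},n_1x_{n_1},\dots}$ and there are $y_i\in h(n_ix_{n_i})$
such that $H'(x,\tup{y_0,y_1,\dots})$ is not an element of $f(x)$. We put
$y_{n_i,\tup{e,i}}:=y_i$ for all $i$, so that $(K,H)$ does not reduce $f$ to
$\widehat k$. These assignments never conflict, and we choose all remaining
$y_{n,j}\in h(nx_n)$ arbitrarily.
\end{proof}

\section{Medvedev degrees within the pointed degrees}
\label{sec:pointed}

In $\WWp$ the cone below $\id$ is not available, so we need a different way to
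find the Medvedev degrees. We show that the embedding of \cite{BG11} has a direct
order-theoretic description. The lattice $\WWp$ is a sublattice of $\WW$ with
least element $\id$. We write $a\perp b$ if $a\sqcap b$ is computable, and we
consider two conditions on $a\in\WWp$, with all quantifiers ranging over $\WWp$.
\begin{itemize}
\item[(S)] If $a\sqcap b\leqW f_0\sqcup f_1$, then there are $b_0,b_1$ with
$b\leqW b_0\sqcup b_1$ and $a\sqcap b_i\leqW f_i$ for $i=0,1$.
\item[(R)] If $a'$ and $u$ are such that for every $b\perp a$ there is
$b'\perp a'$ with $b\leqW b'\sqcup u$, then $a'\leqW a$.
\end{itemize}
Condition (S) is a form of the Kreisel--Putnam law. The use of meets with
varying bits in the next proof is related to the counting argument for
$f\sqcap\chi_D$ in \cite{LMPSV}.

\begin{theorem}[Constant problems]\label{thm:constants}
A pointed problem is equivalent to $c_A$ for some non-empty $A$ if and only if it
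satisfies \textup{(S)} and \textup{(R)}.
\end{theorem}
\begin{proof}
We first consider $c_A$. A reduction $c_A\sqcap b\leqW f_0\sqcup f_1$, applied to
the instances $\tup{0,x}$, splits $\dom(b)$ computably into two parts $X_0,X_1$
with $c_A\sqcap b|_{X_i}\leqW f_i$. Then $b_i:=b|_{X_i}\sqcup\id$ witness (S).

For (R), let $u$ be given and suppose $a'\nleqW c_A$. Then $a'\times d_A$ is not
computable. For each $e$ choose $z_e\in\dom(a')$ and $p_e\in A$ such that
$\Phi_e(z_e,p_e)$ is not an element of $a'(z_e)$. Choose a solution for each
instance of $u$ that is computable from some $p_e$. Let $t$ be not computable
from any finite tuple of the countably many points chosen so far. The problem
$b:=[A,\{t\}]\sqcup\id$ satisfies $b\perp c_A$. Suppose $b\leqW b'\sqcup u$ with
$b'\perp a'$. By the choice of $t$, no instance $0p_e$ is sent to $u$. Hence
$[\{p_e:e\in\IN\},\{t\}]\leqW b'$, and the meet of this problem with $a'$ is
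computable. Since $z_e$ and $p_e$ do not compute $t$, we obtain a single index $j$
with $\Phi_j(z_e,p_e)\in a'(z_e)$ for all $e$. This fails for $e=j$. So the
hypothesis of (R) does not hold for $a'$ and $u$.

Now let $a$ satisfy (S) and (R). We can assume that $a$ is not computable. We
read $\delta\in\NN$ as a list whose entries are blanks or pairs $(\sigma,i)$ of a
word and a bit. We call $\delta$ a \emph{colouring} if every $z\in\dom(a)$ has a
listed prefix, and we let $\delta[z]$ be the bit of the first listed pair
$(\sigma,i)$ with $\sigma\pre z$. Let $\Delta$ be the set of colourings and
$\Delta_0$ the countable set of those that are eventually blank.

For $\gamma:\Delta_0\to\{0,1\}$ let $b_\gamma$ have domain $\Delta$, with
$b_\gamma(\delta)=\{\gamma(\delta)\}$ for $\delta\in\Delta_0$ and
$b_\gamma(\delta)=\{0,1\}$ otherwise. Let $f_{\gamma,i}$ be the restriction of
$a\sqcap b_\gamma$ to the instances $\tup{z,\delta}$ with $\delta[z]=i$. These
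problems are pointed and $a\sqcap b_\gamma\leqW f_{\gamma,0}\sqcup f_{\gamma,1}$.
By (S) there are a computable $\Theta:\Delta\to\{0,1\}$ and, for $i=0,1$, a
reduction $(K_i,H_i)$ of $a\sqcap b_\gamma|_{\Theta^{-1}(i)}$ to $f_{\gamma,i}$.
By the Baire Category Theorem in $\{0,1\}^{\Delta_0}$, the same five programs
work for all $\gamma$ in a set $G$ that is dense in
$\{\gamma:\gamma|_P=\gamma_0\}$, for some finite $P\subseteq\Delta_0$ and some
$\gamma_0$. Let $\beta:\NN\to\{0,1\}$ be a total computable extension of
$\gamma_0$.

\emph{Claim.} Let $\delta\in\Delta_0\setminus P$, $i=\Theta(\delta)$ and
$Z_\delta:=\{z\in\dom(a):\delta[z]=i\}$. Then $a\leqW a|_{Z_\delta}\sqcup\id$,
uniformly in $\delta$.

Given $z\in\dom(a)$, we compute $K_i\tup{z,\delta}=\tup{z',\delta'}$, where
$z'\in\dom(a)$ and $\delta'[z']=i$. If $\delta[z']=i$, we ask for $y\in a(z')$
and give the answer $0y$ to $H_i$. Otherwise $\delta'\neq\delta$, and we give the
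answer $1\beta(\delta')$ to $H_i$. By the density of $G$, in either case our
answer is correct for two functions $\gamma\in G$ that differ at $\delta$. So
$H_i$ cannot output a solution of $b_\gamma(\delta)$, and it must output a
solution of $a(z)$. This proves the claim.

Let $(z_j)$ be dense in $\dom(a)$, and put
\[
u:=c_{\tup{z_0,z_1,\dots}},\qquad
A:=\{ex:(\forall z\in\dom(a))\;\Phi_e(x,z)\in a(z)\}.
\]
Let $b\perp a$, and let $\Phi$ solve $a\sqcap b$. From $x\in\dom(b)$ we compute a
colouring $\delta_x$ that lists all $(\sigma,i)$ such that $\Phi\tup{z,x}$ writes
the first symbol $i$ while reading only $\sigma$ from $z$. We compute
$i=\Theta(\delta_x)$, which uses a finite prefix of $\delta_x$. We extend this
prefix by blanks and by one further entry $(\varepsilon,1-i)$, where
$\varepsilon$ is the empty word, placed beyond all non-blank entries of members
of $P$. This gives $\delta\in\Delta_0\setminus P$ with $\Theta(\delta)=i$, and
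$\Phi\tup{z,x}$ begins with $i$ for all $z\in Z_\delta$.

If $i=0$, then $x$ solves $a$ on $Z_\delta$, and by the claim we can compute an
element of $A$ from $x$. If $i=1$, then $Z_\delta$ is non-empty by the claim,
because $a$ is not computable. Since $Z_\delta$ is open in $\dom(a)$, it contains
some $z_j$. With the help of $u$ we search for $j$ such that $\Phi\tup{z_j,x}$
begins with $1$, and we obtain a solution of $b(x)$. Altogether
$b\leqW b'\sqcup u$, where $b'$ is the join of $\id$ and the restriction of $b$ to
the instances with $i=0$.

If $A$ were empty, then $b'\equivW\id$ for every $b\perp a$, and (R) would make
$a$ the greatest degree. This is impossible, as only countably many $c_x$ lie
below $a$. So $A\neq\emptyset$ and $b'\perp c_A$. Now (R) gives $c_A\leqW a$, and
$a\leqW c_A$ holds by the definition of $A$.
\end{proof}

The constant problems allow us to reconstruct the missing degrees.

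\begin{corollary}[Interpretation]\label{cor:interpretation}
The ordering $\WW$ is interpretable in $\WWp$ without parameters, in such a way
that the inclusion of $\WWp$ into $\WW$ is definable.
\end{corollary}
\begin{proof}
We treat the empty problem as an extra least element and represent any other $f$
by the pair $(c_{\dom(f)},f\sqcup\id)$. We have
\[
f\leqW g\iff c_{\dom(g)}\leqW c_{\dom(f)}\text{ and }f\sqcup\id\leqW g\sqcup\id.
\]
For the implication from right to left, the instances of $f$ that are sent to
$\id$ need no oracle, and for them we can compute a dummy instance of $g$.

The pairs that occur are exactly the pairs $(c_A,b)$ with $b\in\WWp$ and
$b\perp c_A$. Indeed, $f\sqcup\id\perp c_{\dom(f)}$. Conversely, if
$b\perp c_A$, then from each instance of $b$ we can compute either a solution or
an element of $A$, together with a bit that tells us which. Hence
$f:=b\times d_A$ satisfies $f\sqcup\id\equivW b$, and $\dom(f)$ is Medvedev
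equivalent to $A$ since $b$ is pointed. This set of pairs is definable by
Theorem~\ref{thm:constants}. A pointed degree $b$ is represented by $(\id,b)$.
\end{proof}

\section{Rigidity and biinterpretability}
\label{sec:rigidity}

From now on $\LL$ is any of $\MM,\WW,\WWh,\WWp$. The Turing degrees are embedded
in $\LL$ as the degrees of the sets $\{x\}$ or of the problems $c_x$. Let $D_r$
and $h_r$ be the discrete set and the test problem coded by the real $r$. We
define the \emph{trace} of a degree by
\[
T(X):=\{r:X\leqM D_r\}\quad\text{in }\MM,\qquad
T(f):=\{r:h_r\leqW f\}\quad\text{otherwise.}
\]

\begin{theorem}[Automorphism base]\label{thm:base}
Each degree in $\LL$ is determined by its trace, and the relation $r\in T(f)$ is
definable in $\LL^+$. The Turing degrees form a definable subset of $\LL$, and
the identity is the only automorphism of $\LL$ that fixes each of them.
\end{theorem}
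\begin{proof}
Traces determine degrees by Lemma~\ref{lem:witness}. The relation $r\in T(f)$ is
definable by Theorem~\ref{thm:medvedev} for $\MM$, by
Theorem~\ref{thm:weihrauch} for $\WW$ and $\WWh$, and hence by
Corollary~\ref{cor:interpretation} for $\WWp$. The degrees of singletons are
definable in $\MM$ by \cite[Corollary~2.1]{Dym76}; they are the strong minimal
covers of the reversed ordering (see also \cite{LMPSV}). This transfers to the
other lattices by Propositions~\ref{prop:id} and~\ref{prop:operations} and
Corollary~\ref{cor:interpretation}.

An automorphism that fixes each Turing degree extends, by the identity on numbers
and reals, to an automorphism of $\LL^+$. So it preserves all traces and is the
identity.
\end{proof}

Thus the automorphism group of $\LL$ embeds into that of the Turing degrees. The
latter was already known to be countable by work of Slaman and Woodin
\cite{Sla08}. We now use the two stronger facts mentioned in the introduction.

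\begin{theorem}[OpenAI; Slaman and Woodin]\label{thm:external}\
\begin{enumerate}
\item Every order automorphism of the Turing degrees is the identity
\cite[Theorem~1.1]{OAI26}.
\item If \textup{(1)} holds, then the standard model of second-order arithmetic
has an interpretation without parameters in the Turing degrees for which the
relation between a coded real and its Turing degree is definable without
parameters \cite[Theorem~7.5.3]{SW05}.
\end{enumerate}
\end{theorem}

We say that $\LL$ is \emph{biinterpretable with third-order arithmetic} if the
standard model of third-order arithmetic has an interpretation without parameters
in $\LL$ for which the relation between a coded set or problem and its degree is
definable without parameters. Here problems are identified with their graphs. We
can now prove our main result.

\begin{theorem}[Rigidity and biinterpretability]\label{thm:main}
Each of the orderings $\MM$, $\WW$, $\WWh$ and $\WWp$ is rigid and biinterpretable
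with third-order arithmetic. A relation on any of them is first-order definable
from the ordering without parameters if and only if the corresponding relation on
sets or problems is definable in third-order arithmetic without parameters.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:base} an automorphism of $\LL$ restricts to an automorphism
of the Turing degrees. This restriction is the identity by
Theorem~\ref{thm:external}(1), so $\LL$ is rigid by Theorem~\ref{thm:base}.

By Theorem~\ref{thm:external}(2) the structure $\LL^+$ is interpreted in $\LL$,
with each degree representing itself. We add sets of reals by means of an
antichain, as in \cite{LNS09,Sha11}. The usual finite extension construction
gives an arithmetical perfect tree whose paths are pairwise Turing incomparable.
So there is an arithmetically definable map $r\mapsto a_r$ on $\NN$ such that
$a_r$ and $a_s$ are incomparable for $r\neq s$. We let a Medvedev degree $X$ code
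the set $\{r:X\leqM\{a_r\}\}$. Every $R\subseteq\NN$ is coded, namely by
$\{a_r:r\in R\}$. Since $\LL^+$ interprets $\MM^+$, this extends our
interpretation to third-order arithmetic.

Let $F$ be a coded set or problem whose degree belongs to $\LL$; this condition
and the trace of $F$ are definable in third-order arithmetic. Then $F$ has degree
$f$ exactly if its trace is $T(f)$, which is a definable relation by
Theorem~\ref{thm:base}. This proves biinterpretability, and it allows us to
translate any third-order definition of a relation on degrees into the language
of the ordering. The converse translation is possible because $\leqM$ and
$\leqW$ are definable in third-order arithmetic.
\end{proof}

The operations and principles studied in \cite{BG11} all have definitions in
third-order arithmetic, and so does the compositional product \cite{BP18}.

\begin{corollary}[Definability]\label{cor:definability}
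The following are first-order definable without parameters in $(\WW,\leqW)$ and
in $(\WWp,\leqW)$: the product, the compositional product, parallelization, the
degrees of $\LPO$, $\LLPO$, $\widehat{\LPO}$ and
$\WKL\equivW\widehat{\LLPO}$, and the class of weakly computable degrees. The
degrees of $\widehat{\LPO}$ and $\WKL$ are also definable in $(\WWh,\leqW)$.
\end{corollary}

This answers Pauly's question on parallelization \cite{Pau20}. The rigidity of
$\MM$ and Theorem~\ref{thm:constants} also show that the embedding of \cite{BG11}
is canonical.

\begin{corollary}[Uniqueness of the Medvedev embedding]
The map $A\mapsto c_A$ induces the only order isomorphism from the Medvedev
degrees of non-empty sets onto the pointed degrees that satisfy \textup{(S)} and
\textup{(R)}.
\end{corollary}

\section{Conclusions}

We have shown that the Medvedev lattice and three versions of the Weihrauch
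lattice can be reconstructed from their Turing degrees. With the rigidity of the
Turing degrees, it follows that these lattices have no symmetries and that their
definable relations are as rich as possible. In particular, the classification of
a theorem as equivalent to $\LLPO$ or to Weak K\H{o}nig's Lemma is a statement
about the Weihrauch ordering alone.

We have not settled the corresponding question for the degrees that are both
pointed and parallelizable, which form the parallel lattice of
\cite[Theorem~4.10]{BG11} once a top element is added. They are a definable cone
in $\WWh$ and a definable subset of $\WWp$, so they are fixed by the automorphisms
of these lattices. We do not know whether they are rigid as an ordering in their
own right. The method of Section~\ref{sec:pointed} does not apply, because among
these degrees the relation $a\perp b$ forces $a$ or $b$ to be computable.

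Finally, the definitions in Corollary~\ref{cor:definability} pass through a coding
of arithmetic. It would be interesting to find descriptions of parallelization
and of $\WKL$ that are as direct as the description of the constant problems in
Theorem~\ref{thm:constants}.

\end{document}
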